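# A short proof of the scaling limit of the directed polymer with power-law disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Lacoin proved that a directed polymer whose environment has tail exponent $\alpha<\min(2,1+2/d)$ converges, in the intermediate disorder regime, to the continuum polymer in $\alpha$-stable noise. We give a short proof of their full theorem, including $\alpha\le 1$, slowly varying corrections and joint convergence with the noise. One argument covers every $d$ and $\alpha$. It also constructs the limit and proves its positivity, so no earlier result on polymers is used.

## 1. Introduction

### The discrete model

Fix $d\ge1$, $\beta>0$ and $0<\alpha<\alpha_c:=\min(2,1+2/d)$. Let $S$ be simple random walk on $\mathbb Z^d$, with law $\mathbf P$. Let $S^{(N)}$ be the linear interpolation of $n/N\mapsto\sqrt{d/N}\,S_n$. It belongs to the space $C_0$ of continuous paths $[0,1]\to\mathbb R^d$ started at $0$, with the uniform norm. Let $\mathcal M$ be the space of finite positive measures on $C_0$, with the weak topology.

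Let $\mathbb H$ be the set of sites $z=(n,x)$ with $n\ge1$, $x\in\mathbb Z^d$ and $n\equiv\|x\|_1 \pmod 2$. Write $\bar z=(n/N,\sqrt{d/N}\,x)$. The environment $(\eta_z)_{z\in\mathbb H}$ is i.i.d., with
$$\eta>-1,\qquad \mathbb P(1+\eta>u)=\varphi(u)u^{-\alpha},\qquad \mathbb E\eta\in\{0,\infty\},$$
where $\varphi$ is slowly varying. Put
$$v=2d^{d/2}N^{-1-d/2},\qquad h=\frac1{Nv}=\frac12\Big(\frac Nd\Big)^{d/2}.$$
Choose $V_N$ with $\mathbb P(\eta>V_N)\sim v$, and set $\beta_N=\beta h/V_N$. Since $V_N=N^{(1+d/2)/\alpha+o(1)}$, we have $\beta_N\to0$. We always take $N$ so large that $\beta_N<1$.

If $\alpha\neq1$, set $\gamma_N=c_N=0$. If $\alpha=1$, set
$$\gamma_N=(vV_N)^{-1}\,\mathbb E[\eta;\,1+\eta\le V_N],\qquad c_N=\mathbb E[\eta;\,\eta\le V_N].$$
Define the rescaled noise $\xi_N$ and the random measure $Z_N\in\mathcal M$ by
$$\xi_N=\frac1{V_N}\sum_{z\in\mathbb H}(\eta_z-c_N)\delta_{\bar z},\qquad Z_N(f)=e^{-\beta\gamma_N}\,\mathbf E\Big[f(S^{(N)})\prod_{n=1}^N(1+\beta_N\eta_{n,S_n})\Big].$$
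Thus $Z_N(1)$ is the normalized partition function, and $Z_N/Z_N(1)$ is the law of the rescaled polymer.

### The continuum model

Let $\omega$ be a Poisson process of atoms $(t,y,u)\in(0,\infty)\times\mathbb R^d\times(0,\infty)$ with intensity $dt\,dy\,\alpha u^{-1-\alpha}du$. We call $u$ the mark of the atom. Set
$$\kappa_a=\tfrac{\alpha}{\alpha-1}a^{1-\alpha}\quad(\alpha\ne1),\qquad \kappa_a=\log(1/a)\quad(\alpha=1).$$
In both cases $\kappa_a-\kappa_b=\int_a^b\alpha u^{-\alpha}du$.

Let $\mathbf Q$ be the law of Brownian motion $B$, and let $\rho_t$ be its transition density. For a finite set $\sigma=\{(t_i,y_i,u_i)\}_{i=1}^k$ with $0<t_1<\dots<t_k<1$, put
$$\rho_\sigma(f)=\mathbf Q[f\mid B_{t_i}=y_i,\ i\le k]\ \prod_{i=1}^k\rho_{t_i-t_{i-1}}(y_i-y_{i-1}),\qquad (t_0,y_0)=(0,0).$$
For $0<a<b\le\infty$, define
$$\xi^a=\sum_{(t,y,u)\in\omega,\ u>a}u\,\delta_{(t,y)}-\kappa_a\mathbf 1_{t>0}\,dt\,dy,\qquad \mathcal Z^{a,b}(f)=e^{-\beta\kappa_a}\sum_\sigma\rho_\sigma(f)\prod_i\beta u_i. \tag{1}$$
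The last sum runs over all finite sets of atoms of $\omega$ with $t<1$ and $a<u\le b$, including the empty set.

**Theorem.** *Let $s>(d+1)/2$.*

1. *As $a\downarrow0$, the pair $(\xi^a,\mathcal Z^{a,\infty})$ converges in probability in $H^{-s}_{\rm loc}(\mathbb R^{1+d})\times\mathcal M$. Its limit $(\xi,\mathcal Z)$ satisfies $\mathcal Z(1)>0$ almost surely.*
2. *For each $N$, the environment can be realized as a function of $\omega$, in such a way that $(\xi_N,Z_N)\to(\xi,\mathcal Z)$ in probability.*

*In particular, we have the joint convergence in law*
$$\Big(\xi_N,\ Z_N(1),\ \frac{Z_N}{Z_N(1)}\Big)\Longrightarrow\Big(\xi,\ \mathcal Z(1),\ \frac{\mathcal Z}{\mathcal Z(1)}\Big). \tag{2}$$

Statement (2) contains the main results of Berger and Lacoin [BL1, Theorems 2.1 and 2.4], who assume $s>d$. Three conventions differ from theirs.

- They define $\mathcal Z^{a,\infty}$ as a series of iterated integrals of $\rho_\sigma(f)$ against $\beta\xi^a$. Integrating out $j$ Lebesgue factors gives $(-\beta\kappa_a)^j/j!$, and summing over $j$ gives (1).
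- For $\alpha<1$ they take $\kappa_a=0$. Our $\kappa_a$ then tends to $0$, so the limits agree.
- We restrict $\xi$ to positive times, where $\xi_N$ lives. If the environment is indexed by $n\in\mathbb Z$, the same proof gives the two-sided noise.

### Previous proofs

Berger and Lacoin [BL1] discard the weights below $aV_N$. The main difficulty is to remove this cutoff uniformly in $N$. They use separate arguments for $\alpha<1$, for $d=1$ and for $d\ge2$, with modifications at $\alpha=1$. The last argument is a second moment computation restricted to paths on which all partial products of weights are controlled. It requires size-biasing, stochastic domination and couplings of tilted measures [BL1, Section 8 and Appendix A]. Existence and positivity of the limit come from the companion paper [BL2].

The simplest later approach I know is that of Gomez [G], who treats $\alpha>1$ through a general theory of heavy-tailed polynomial chaos that also covers other models. That route constructs multiple stable integrals, develops moment estimates for them, and requires convergence in norm and uniform summability of the rescaled correlation functions. The general theory is set in a bounded domain and is then extended to the polymer. It does not cover $\alpha\le1$.

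### What is new

The contribution is the proof. It has three simplifications.

1. **Both truncation errors are bounded by increments of an explicit polynomial $G_r$.** The hard step of [BL1] becomes an induction over sites, based on one inequality between real numbers (Lemma 2). The cases $\alpha<1$, $\alpha=1$ and $\alpha>1$ differ only in the computation of a truncated mean.
2. **The truncated model converges by Scheffé's argument.** It is a sum of positive terms with an explicit mean, so termwise convergence under a coupling suffices (Lemma 4). We need no spatial cutoff, no truncation of the chaos order and no convergence of kernels in norm.
3. **The only continuum computation is a first moment.** The limit exists by completeness, and its positivity follows from a special case of Lemma 2. No stochastic integral is used. The only tightness needed is that of the random walk and its bridges.

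Several ingredients are borrowed. The two cutoffs, and the use of a fractional moment for the large weights, come from [BL1]. Moments of order $p\in(1,1+2/d)$ were used for the Lévy heat equation in [S] and [BCL], and moments of order below $2$ are central to [G]. The inequality in Lemma 2 is of von Bahr–Esseen type [vBE]. Iterating such inequalities for multilinear forms is a classical device; see for example [GLZ].

## 2. Standard facts and notation

The quantities $v,h,U,m_a,\mu_a,\Lambda_a,\pi_I,G_r$ depend on $N$. Limits are taken as $N\to\infty$ unless stated otherwise. Constants $C$ do not depend on $N$, $a$ or $b$. We write $X^I=\prod_{z\in I}X_z$.

### Tails

Put $U_z=\eta_z/V_N$, so that $1+\beta_N\eta_z=1+\beta hU_z$. Regular variation and Karamata's theorem [BGT, §§1.5–1.6] give, for fixed $a>0$,
$$\begin{aligned}
v^{-1}\mathbb E[U^r;\,U>a]&\to\tfrac{\alpha}{\alpha-r}\,a^{r-\alpha}&&(0\le r<\alpha),\\
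v^{-1}\mathbb E[|U|^r;\,U\le a]&\to\tfrac{\alpha}{r-\alpha}\,a^{r-\alpha}&&(r>\alpha).
\end{aligned} \tag{3}$$
In the second line, negative values of $U$ contribute at most $v^{-1}V_N^{-r}\to0$.

The truncated mean $m_a=\mathbb E[U;\,U\le a]$ satisfies
$$m_a/v-\gamma_N\to-\kappa_a. \tag{4}$$
For $\alpha<1$, use the second line of (3) with $r=1$. For $\alpha>1$, use the first line and $\mathbb EU=0$. For $\alpha=1$, the left side is the oriented integral $v^{-1}\int_{1-1/V_N}^a u\,\mathbb P(U\in du)$, which tends to $\log a$ by (3) with $r=0$.

Also $|\gamma_N|\le N^{o(1)}$. Indeed, when $\alpha=1$ we have $vV_N=N^{o(1)}$ and $\mathbb E[|\eta|;\eta\le V_N]\le V_N^\varepsilon\,\mathbb E|\eta|^{1-\varepsilon}$ for every $\varepsilon\in(0,1)$. Since $h=1/(Nv)$, it follows from (4) that
$$\mu_a:=1+\beta hm_a\to1,\qquad \Lambda_a:=e^{-\beta\gamma_N}\mu_a^N\to e^{-\beta\kappa_a}. \tag{5}$$

### The walk

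Identify $S$ with its graph $\{(n,S_n):1\le n\le N\}$. For a finite set $I\subset\mathbb H$, let
$$\pi_I(f)=\mathbf E[f(S^{(N)});\,I\subset S],\qquad \pi_I=\pi_I(1).$$
Only finitely many $\pi_I$ are nonzero. Suppose that $I_N$ consists of $k$ sites whose rescaled positions converge to the points $(t_i,y_i)$ of $\sigma$. Then, for bounded continuous $f$,
$$h^k\pi_{I_N}(f)\to\rho_\sigma(f). \tag{6}$$
For $f=1$ this is the local limit theorem [LL, Chapter 2]. For general $f$, add the invariance principle for the independent bridges between the sites [L] and for the final free piece.

(The invariance principle for bridges holds in every dimension. On any initial fraction $<1$ of its length, a bridge has a density with respect to the free walk that converges uniformly to the Brownian one, by the local limit theorem. Donsker's theorem therefore applies there, and time reversal gives tightness near the endpoint.)

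### Truncations

For $0<a\le b\le\infty$ with $a$ finite, define the weights
$$w_z^{a,b}=1+\beta h\big(m_a+U_z\mathbf 1_{a<U_z\le b}\big),\qquad w_z^{0,b}=1+\beta hU_z\mathbf 1_{U_z\le b}.$$
For $0\le a\le b$, let $Z_N^{a,b}$ be defined like $Z_N$, with $w_z^{a,b}$ in place of $1+\beta_N\eta_z$. Thus $Z_N^{0,\infty}=Z_N$.

The weights are at least $1-\beta_N>0$ and are nondecreasing in $b$. For $b<\infty$ their mean is $\mu_b$, whatever $a$ is. Hence
$$\mathbb E Z_N^{a,b}(f)=\Lambda_b\,\mathbf Ef(S^{(N)}). \tag{7}$$

Finally, fix exponents
$$0<q<\min(\alpha,1),\qquad \max(\alpha,1)<p<\alpha_c.$$

## 3. The truncation errors

Define the polynomial
$$G_r(\tau)=\sum_I(\tau vh^r)^{|I|}\,\pi_I^{\,r}.$$

**Lemma 1.** *If $0<r<1+2/d$, then $G_r$ is Lipschitz on every interval $[0,T]$, uniformly in $N$.*

*Proof.* Let $\theta=d(r-1)/2<1$. We have $\sum_x\mathbf P(S_n=x)^r\le Cn^{-\theta}$. For $r\ge1$, this follows from $\max_x\mathbf P(S_n=x)\le Cn^{-d/2}$. For $r<1$, Hölder's inequality bounds the sum by
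$$\big(\mathbf Ee^{|S_n|/\sqrt n}\big)^r\Big(\sum_xe^{-\frac r{1-r}|x|/\sqrt n}\Big)^{1-r}\le Cn^{d(1-r)/2}.$$

Note that $vh^r$ is a constant times $N^{\theta-1}$. Sum over the spatial coordinates of $I$, and write $\theta_+=\max(\theta,0)$. For every $\lambda>0$,
$$G_r(\tau)\le\sum_{k\ge0}\ \sum_{0=n_0<\dots<n_k\le N}\ \prod_{i=1}^k\frac{C\tau}N\Big(\frac{n_i-n_{i-1}}N\Big)^{-\theta_+}\le e^\lambda\sum_{k\ge0}\Big(C\tau\int_0^1t^{-\theta_+}e^{-\lambda t}\,dt\Big)^k.$$
For the second inequality, insert the factor $e^{\lambda(1-n_k/N)}\ge1$ and sum freely over the increments. The last series converges for large $\lambda$, so $\sup_NG_r(\tau)<\infty$ for every $\tau$. By convexity, $0\le G_r'\le G_r(T+1)$ on $[0,T]$. ∎

**Lemma 2 (small weights).** *For each $b_0<\infty$ there is $C_{b_0}$ such that, for $0<a\le b\le b_0$ and $|f|\le1$,*
$$\limsup_N\ \mathbb E\left|\frac{Z_N^{0,b}(f)-Z_N^{a,b}(f)}{\Lambda_b}\right|^p\le C_{b_0}\,a^{p-\alpha}.$$

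*Proof.* Since $1<p<2$, the function $g(x)=\operatorname{sgn}(x)|x|^{p-1}$ satisfies $|g(x+y)-g(x)|\le2|y|^{p-1}$. Integrating gives
$$|x+y|^p\le|x|^p+p\,g(x)y+2|y|^p.$$
Let $Y$ and $D$ be bounded centered variables, possibly dependent on each other. Let $(A_0,A_1,A_2)$ be bounded and independent of $(Y,D)$. Take $x=A_0$ and $y=A_1Y+A_2D$. The linear term has mean zero, so
$$\mathbb E|A_0+A_1Y+A_2D|^p\le\mathbb E|A_0|^p+4\,\mathbb E|Y|^p\,\mathbb E|A_1|^p+4\,\mathbb E|D|^p\,\mathbb E|A_2|^p.$$
For finitely many independent copies $(Y_z,D_z)$ and real coefficients $c_{J,K}$, it follows that
$$\mathbb E\Big|\sum_{J\cap K=\emptyset}c_{J,K}Y^JD^K\Big|^p\le\sum_{J\cap K=\emptyset}|c_{J,K}|^p\,(4\mathbb E|Y|^p)^{|J|}\,(4\mathbb E|D|^p)^{|K|}. \tag{8}$$
Indeed, for any site $z$ the sum on the left equals $A_0+A_1Y_z+A_2D_z$, where the $A_i$ are sums of the same form over the other sites. Induction on the number of sites proves (8).

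Now take the centered variables
$$Y_z=\frac{\beta h}{\mu_b}\big(U_z\mathbf 1_{a<U_z\le b}-m_b+m_a\big),\qquad D_z=\frac{\beta h}{\mu_b}\big(U_z\mathbf 1_{U_z\le a}-m_a\big).$$
Then $w_z^{a,b}=\mu_b(1+Y_z)$ and $w_z^{0,b}=\mu_b(1+Y_z+D_z)$. Expanding the products along the path gives
$$\frac{Z_N^{0,b}(f)-Z_N^{a,b}(f)}{\Lambda_b}=\sum_{J\cap K=\emptyset,\ K\ne\emptyset}\pi_{J\cup K}(f)\,Y^JD^K.$$
Write $4\mathbb E|Y|^p=\tau vh^p$ and $4\mathbb E|D|^p=\varepsilon vh^p$. By (8), the $p$-th moment of this sum is at most
$$\sum_I\pi_I^{\,p}(vh^p)^{|I|}\big((\tau+\varepsilon)^{|I|}-\tau^{|I|}\big)=G_p(\tau+\varepsilon)-G_p(\tau).$$
By (3), $\limsup\tau\le Cb^{p-\alpha}$ and $\limsup\varepsilon\le Ca^{p-\alpha}$. Lemma 1 concludes the proof. ∎

**Lemma 3 (large weights).** *For $0\le a\le1\le b<\infty$,*
$$\limsup_N\ \mathbb E\big[(Z_N^{a,\infty}(1)-Z_N^{a,b}(1))^q\big]\le Cb^{q-\alpha}.$$

*Proof.* Put $L_z=\beta hU_z\mathbf 1_{U_z>1}$, so that $w_z^{a,b}=w_z^{a,1}+L_z\mathbf 1_{U_z\le b}$. Expanding,
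$$Z_N^{a,\infty}(1)-Z_N^{a,b}(1)=e^{-\beta\gamma_N}\sum_{I\neq\emptyset}L^I\,\mathbf 1\Big\{\max_{z\in I}U_z>b\Big\}R_I,\qquad R_I=\mathbf E\Big[\prod_{z\in S\setminus I}w_z^{a,1};\ I\subset S\Big].$$
The variable $R_I$ is nonnegative, is independent of $(U_z)_{z\in I}$, and has mean $\pi_I\mu_1^{N-|I|}$. Use the subadditivity of $x\mapsto x^q$, then Jensen's inequality for $R_I$. The $q$-th moment is at most
$$\Lambda_1^q\sum_I\pi_I^{\,q}\mu_1^{-q|I|}\Big(\mathbb E[L^q]^{|I|}-\mathbb E[L^q;U\le b]^{|I|}\Big)=\Lambda_1^q\big(G_q(\tau_\infty)-G_q(\tau_b)\big),$$
where $\tau_b=(\beta/\mu_1)^q\,v^{-1}\mathbb E[U^q;1<U\le b]$. By (3) and (5), $\Lambda_1$ and $\tau_\infty$ are bounded, and $\limsup(\tau_\infty-\tau_b)\le Cb^{q-\alpha}$. Apply Lemma 1. ∎

## 4. The coupling and the truncated model

Give the site $z=(n,x)$ the cell
$$\Big(\frac{n-1}N,\frac nN\Big]\times\sqrt{d/N}\,\big(x+[0,2)\times[0,1)^{d-1}\big).$$
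These cells partition $(0,\infty)\times\mathbb R^d$. Each contains its point $\bar z$, has volume $v$, and has diameter $O(N^{-1/2})$.

Let $M_z$ be the largest mark of $\omega$ in the cell of $z$. The variables $\exp(-vM_z^{-\alpha})$ are independent and uniform on $(0,1)$. Let $F$ be the distribution function of $\eta$, and $F^{-1}$ its quantile function. From now on we realize the environment as
$$\eta_z=F^{-1}\big(\exp(-vM_z^{-\alpha})\big).$$
It has the required law for each $N$. For every $u>0$,
$$U_z>u\iff M_z>\ell_N(u),\qquad\text{where }\ \ell_N(u)=\big(-v^{-1}\log F(uV_N)\big)^{-1/\alpha}\to u. \tag{9}$$
The limit follows from (3) with $r=0$.

Almost surely, the atoms have distinct times, and every bounded region contains finitely many atoms with mark above any given positive level. So each atom $(t,y,u)$ is, for large $N$, the largest in its cell. If $z_N$ is the site of that cell, (9) gives
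$$(\bar z_N,U_{z_N})\to(t,y,u). \tag{10}$$

**Lemma 4.** *For $0<a<b<\infty$ and bounded continuous $f$, we have $Z_N^{a,b}(f)\to\mathcal Z^{a,b}(f)$ in $L^1$.*

*Proof.* We may assume $f\ge0$. Write $X_N=Z_N^{a,b}(f)$ and $X=\mathcal Z^{a,b}(f)$. Expanding $w_z^{a,b}=\mu_a+\beta hU_z\mathbf 1_{a<U_z\le b}$ gives a sum of nonnegative terms:
$$X_N=\Lambda_a\sum_Ih^{|I|}\pi_I(f)\prod_{z\in I}\frac{\beta U_z}{\mu_a}\mathbf 1_{a<U_z\le b}.$$
For a set $\sigma$ in (1), let $I_N(\sigma)$ be the set of sites whose cells contain its atoms. Almost surely no mark equals $b$. So by (5), (6) and (10), the term of $X_N$ indexed by $I_N(\sigma)$ converges to the term of $X$ indexed by $\sigma$. Finitely many distinct sets $\sigma$ give distinct sets $I_N(\sigma)$ for large $N$. Hence $\liminf X_N\ge X$ almost surely.

The integral of $\rho_\sigma(f)$ over $y_1,\dots,y_k$ is $\mathbf Q(f)$, and the ordered times fill a simplex of volume $1/k!$. The formula for the mean of a sum over distinct Poisson points therefore gives
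$$\mathbb E\mathcal Z^{a,b}(f)=e^{-\beta\kappa_a}\sum_{k\ge0}\frac{\beta^k(\kappa_a-\kappa_b)^k}{k!}\,\mathbf Q(f)=e^{-\beta\kappa_b}\mathbf Q(f). \tag{11}$$
This identity holds for all measurable $f\ge0$. By (5), (7) and Donsker's theorem, $\mathbb EX_N\to\mathbb EX$. Since $(X-X_N)_+\le X$, dominated convergence yields
$$\mathbb E|X_N-X|=\mathbb EX_N-\mathbb EX+2\,\mathbb E(X-X_N)_+\to0.\qquad∎$$

## 5. Proof of the theorem

For random elements of a complete separable metric space, write $\Delta(X,X')=\mathbb E[1\wedge\operatorname{dist}(X,X')]$. This is a complete metric for convergence in probability. We use the following observation twice.

> **(∗)** If $\lim_{a\downarrow0}\limsup_N\Delta(X_N,X^a)=0$, then $X^a$ (as $a\downarrow0$) and $X_N$ converge in probability to a common limit.

Indeed, the triangle inequality shows first that $(X^a)$ is Cauchy, and then that $X_N$ tends to its limit.

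On $\mathcal M$ we use the bounded Lipschitz distance
$$\|\nu-\nu'\|=\sup_{f\in\mathcal F}|\nu(f)-\nu'(f)|,\qquad \mathcal F=\{f:\ |f|\le1,\ \operatorname{Lip}f\le1\}.$$
It is complete and separable, and it induces the weak topology [B, §§8.3, 8.9].

**Step 1: a fixed upper cutoff.** We claim that, for $b<\infty$,
$$\lim_{a\downarrow0}\limsup_N\ \mathbb E\|Z_N^{0,b}-\mathcal Z^{a,b}\|=0. \tag{12}$$
Lemmas 2 and 4 give the corresponding statement for each single $f\in\mathcal F$.

Given $\varepsilon>0$, Donsker's theorem provides a compact set $\mathcal K\subset C_0$ with $\mathbf Q(\mathcal K^c)\le\varepsilon$ and $\mathbf P(S^{(N)}\notin\mathcal K)\le\varepsilon$ for all $N$. By Arzelà–Ascoli, there are $f_1,\dots,f_m\in\mathcal F$ such that each $f\in\mathcal F$ is within $\varepsilon$ of some $f_j$ on $\mathcal K$. Thus
$$\|\nu-\nu'\|\le\sum_{j=1}^m|\nu(f_j)-\nu'(f_j)|+\int(\varepsilon+2\cdot\mathbf 1_{\mathcal K^c})\,d(\nu+\nu').$$
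For the two measures in (12), the integral has mean at most $3\varepsilon(\Lambda_b+e^{-\beta\kappa_b})$, by (7) and (11). As $\varepsilon$ is arbitrary, (12) follows.

**Step 2: removing the upper cutoff.** Let $0<a<1\le b<b'<\infty$. By Lemmas 4 and 3, and because $Z_N^{a,b'}\le Z_N^{a,\infty}$,
$$\mathbb E\big[(\mathcal Z^{a,b'}(1)-\mathcal Z^{a,b}(1))^q\big]=\lim_N\mathbb E\big[(Z_N^{a,b'}(1)-Z_N^{a,b}(1))^q\big]\le Cb^{q-\alpha}.$$
By monotone convergence, the bound also holds for $b'=\infty$. In particular, $\mathcal Z^{a,\infty}$ is almost surely a finite measure.

If $\nu\ge\nu'$, then $1\wedge\|\nu-\nu'\|\le(\nu(1)-\nu'(1))^q$. Apply the triangle inequality along $Z_N$, $Z_N^{0,b}$, $\mathcal Z^{a,b}$, $\mathcal Z^{a,\infty}$. Lemma 3 with $a=0$, statement (12) and the last bound give
$$\limsup_{a\downarrow0}\ \limsup_N\ \Delta(Z_N,\mathcal Z^{a,\infty})\le2Cb^{q-\alpha}.$$
Let $b\to\infty$. By (∗), $Z_N$ and $\mathcal Z^{a,\infty}$ converge in probability to a common limit $\mathcal Z\in\mathcal M$.

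**Step 3: positivity.** Now take $b\le1$. We have $Z_N(1)\ge Z_N^{0,b}(1)$, while $Z_N^{b,b}(1)=\Lambda_b$ is deterministic. Lemma 2 with $a=b$ and Markov's inequality give
$$\limsup_N\ \mathbb P\big(Z_N(1)\le\Lambda_b/2\big)\le Cb^{p-\alpha}.$$
Since $Z_N(1)\to\mathcal Z(1)$ in probability and $\Lambda_b\to e^{-\beta\kappa_b}>0$, we get $\mathbb P(\mathcal Z(1)=0)\le Cb^{p-\alpha}$. Letting $b\downarrow0$ shows that $\mathcal Z(1)>0$ almost surely.

**Step 4: the noise.** Fix $\psi\in C_c^\infty(\mathbb R^{1+d})$. As $s>(d+1)/2$, the function $(1+|k|^2)^{-s}$ is integrable on $\mathbb R^{1+d}$. Taking Fourier transforms, we see that $\Psi(\zeta)=\psi(\zeta)\delta_\zeta$ is a continuous, compactly supported map from $\mathbb R^{1+d}$ to the Hilbert space $H^{-s}$. Decompose
$$\psi\xi_N=\sum_zU_z\mathbf 1_{U_z>a}\Psi(\bar z)+\frac{m_a-c_N/V_N}{v}\sum_zv\Psi(\bar z)+\sum_z\big(U_z\mathbf 1_{U_z\le a}-m_a\big)\Psi(\bar z).$$

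By (9), for large $N$ the first sum involves only cells that contain an atom with mark above $a/2$. Almost surely there are finitely many such atoms near the support of $\psi$, and none has mark $a$. By (10), this sum converges almost surely to $\sum_{(t,y,u)\in\omega,\,u>a}u\Psi(t,y)$.

The second sum is a Riemann sum for $\int_{t>0}\Psi$. Its coefficient tends to $-\kappa_a$ by (4); when $\alpha=1$, note that $c_N/V_N=m_1$ and $\kappa_1=0$. So the first two terms together converge almost surely to $\psi\xi^a$.

The third sum has independent centered terms. By (3), the mean of its squared norm is at most
$$v^{-1}\mathbb E[U^2;U\le a]\ \sum_zv\|\Psi(\bar z)\|_{H^{-s}}^2\longrightarrow C_\psi\,a^{2-\alpha}.$$

Therefore $\lim_{a\downarrow0}\limsup_N\Delta(\psi\xi_N,\psi\xi^a)=0$. The space $H^{-s}_{\rm loc}$ has the complete separable metric $\sum_j2^{-j}\big(1\wedge\|\psi_j(\xi-\xi')\|_{H^{-s}}\big)$, where $\psi_j\in C_c^\infty$ equals $1$ on the ball of radius $j$. By (∗), $\xi_N$ and $\xi^a$ converge in probability in this space to a common limit $\xi$.

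All these convergences hold in probability on the probability space of $\omega$, so they hold jointly. This proves both parts of the theorem. Statement (2) follows because $\nu\mapsto(\nu(1),\nu/\nu(1))$ is continuous at every nonzero $\nu\in\mathcal M$. ∎
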